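\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\mx}{m_{\max}}
\begin{document}
\pagestyle{empty}

\centerline{\large\bf Comment on Gravitationally Induced Neutrino Phases:}
\vspace{.3cm}
\centerline{\large\bf A Sharp Bound Including All Lensed Images}
\vspace{2cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vspace{.2cm}

We examine the claim that gravitational lensing makes neutrino
oscillations sensitive to the absolute neutrino mass. We sum the
semiclassical amplitudes of all Schwarzschild geodesics joining a source
and a detector at $r\ge 4GM$, with no weak field expansion. In an energy
bin of width $\sigma$, the rate of each flavor is a sum of flat space
oscillation probabilities with the lensing weights of photons. The
remainder is at most a numerical constant times $m/\sigma$, in units of the
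total intensity of the images, for every lens mass and every geometry. This
order is attained when the delay between two images compensates the delay
between two mass eigenstates. The resulting effect is of first order in the
neutrino mass, but amounts to only a few parts in $10^9$ for a lensed
Galactic supernova.

\newpage
\pagestyle{plain}
\pagenumbering{arabic}

Swami, Lochan and Patel \cite{Swami} have reported that interference
between the images of a Schwarzschild lens makes neutrino oscillations
depend on the absolute masses and, for two flavors, on the sign of
$\Delta m^2$. Their formula remains in current use \cite{recent}. Such an
effect would overturn the conclusion of Bhattacharya, Habib and Mottola
\cite{BHM}, who found that a star corrects the oscillation phase only by an
unobservable term of order $GM\Delta m^4/E^3$. That calculation concerns a
single radial ray and cannot decide the matter. Crocker, Giunti and Mortlock
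\cite{Crocker} treated two images in the weak field limit and argued that
the lensing and oscillation patterns approximately factorize, which
Ref.~\cite{Swami} disputes. We know of no error bound that settles the
question.

In this Comment we extend the result of Ref.~\cite{BHM} to all geodesics,
to all orders in $G$, and to the interference between them. We first obtain
the best possible bounds on the relative phase of any two images,
Eqn.~(\ref{twosided}). Our main result, Eqn.~(\ref{main}), then shows that
gravity acts on flavor only through the baselines and the photon lensing
weights of the images, up to a remainder of order $m/\sigma$.
Equation~(\ref{sharp}) shows that this order cannot be improved. Like the
papers just cited, we work in geometrical optics and leave out spin.

Take $\hbar=c=1$, measure lengths in units of $GM$, and put $u=1/r$ and
$f=1-2u$. The source A and the detector B are at rest at $r_A,r_B\ge4$. For
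a stationary source, the phase of a geodesic of asymptotic energy $E$ is the
spatial part of its action \cite{BHM,Crocker,Stodolsky}. With
$x=m^2/E^2<1$ this is
\begin{equation}
\Phi=\int_A^B p_i\,dx^i=E\,s(\phi,x)~,\qquad
ds^2=(1-xf)\left({dr^2\over f^2}+{r^2d\theta^2\over f}\right),
\label{jacobi}
\end{equation}
where $s$ is the length of the orbit in the Jacobi metric \cite{Gibbons}
and $\phi$ is the total angle swept. The substitution $r=2\cosh^2(y/2)$
turns this complete metric into $\Omega^2(dy^2+d\theta^2)$, with
\[
\Omega^2={2\cosh^4(y/2)\over\sinh^2(y/2)}\,
\bigl[1+x+(1-x)\cosh y\bigr]~.
\]
Each factor is logarithmically convex, so the curvature is negative. By the
Cartan--Hadamard theorem there is exactly one orbit for each $\phi$, and it
depends smoothly on $\phi$ and $x$. If A and B are separated by an angle
$\phi_0\in(0,\pi)$, the images $n=0,1,2,\dots$ have
$\phi_n=\phi_0,\ 2\pi-\phi_0,\ 2\pi+\phi_0,\dots$, so that
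$n\pi<\phi_n<(n+1)\pi$.

The first variation of length gives $\partial_\phi s=j$, where $jE$ is the
angular momentum, and $\partial_xs=-{1\over2}\int f\,dt$. For the light ray
with the same $\phi$ we write
\begin{equation}
t=s(\phi,0)~,\qquad b=j(\phi,0)~,\qquad \Lambda=-2\,\partial_xs(\phi,0)~.
\end{equation}
These are its travel time, impact parameter and affine length, and
$m^2\Lambda/2E$ is the usual leading oscillation phase
\cite{Cardall,Fornengo}. The case of Ref.~\cite{BHM} is
\begin{equation}
s(0,x)=\int_{r_A}^{r_B}\!{\sqrt{1-xf}\over f}\,dr
=t-{x\over2}(r_B-r_A)
-{x^2\over8}\left(r_B-r_A-2\ln{r_B\over r_A}\right)+\dots
\label{radial}
\end{equation}
for $r_B>r_A$, and the logarithm is the gravitational term found
there.\footnote{The coefficients $1/4$ and $1/2$ of the $\Delta m^4$ terms in
the 1996 preprint should read $1/8$ and $1/4$, as Eqn.~(\ref{radial}) shows.
This halves the numerical estimate and does not affect the conclusion.}

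For $\phi>0$ the orbit $u(\theta)$, $0\le\theta\le\phi$, obeys
\begin{equation}
u'^2+u^2-2u^3=h+2qu~,\qquad u''+u-3u^2=q~,\qquad
h={1-x\over j^2}~,\quad q={x\over j^2}~.
\label{orbit}
\end{equation}
At a turning point, $h>0$ implies $u''<2u^2-u/2$, which is negative if
$u\le1/4$. A turning point with $u''\ge0$ would be the global minimum of $u$
and would therefore have $u\le1/4$, so there is none. Thus $u'$ either never
vanishes or vanishes at a single maximum, where $u''<0$ requires $u<1/3$. In
particular $f\ge1/3$, and $\Lambda\le t\le3\Lambda$.

The variations of the orbit are governed by
$\cL=-d^2/d\theta^2-1+6u$. Our estimates rest on two identities, which
follow directly from (\ref{orbit}):
\begin{equation}
\cL u=3u^2-q~,\qquad \cL(u-u^2)=2h-q+6qu+4u^3~.
\label{ident}
\end{equation}
Let $x<2/3$, so that $2h-q>0$. Then $u-u^2$ is a positive function on which
$\cL$ is positive. Hence $\cL$ obeys the maximum principle, and its inverse
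with zero boundary values has a positive kernel. The function $W=\cL^{-1}1$
therefore satisfies
\begin{equation}
0\le W\le{u-u^2\over 2h-q}~.
\label{W}
\end{equation}
If $q$ is varied with $\phi$ and the endpoints fixed, then $du=-W\,dq$, and
the first equation of (\ref{orbit}) gives
\begin{equation}
dh=-2\bar u\,dq~,\qquad \bar u\equiv u+u'W'-u''W~,
\label{ubar}
\end{equation}
where $\bar u$ is constant along the orbit. Inserting the values of $h$ and
$q$, we find
\begin{equation}
\partial_x\ln j^2=-{1-2\bar u\over1-x+2x\bar u}~.
\label{dj}
\end{equation}

It remains to bound $\bar u$. If $u'$ never vanishes, then
$(\bar u-u)/u'^2=(W/u')'$ integrates to zero. In that case $\bar u$ is a
weighted mean of $u$ and lies in $(0,1/4]$. Otherwise we evaluate $\bar u$
at the maximum, where $\bar u=u+|u''|W>0$ and $h=u^2-2u^3-2qu$. By (\ref{W}),
\[
(2h-q)\,\bar u\le(2h-q)u+(u-u^2)(u-3u^2-q)=h-3qu^2-u^4<h~.
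\]
In both cases $0<\bar u<(1-x)/(2-3x)$. The right side of (\ref{dj})
increases with $\bar u$, so it lies between $-1/(1-x)$ and
$x/[(1-x)(2-x)]$. Integrating from $x=0$ gives $v<j/b<(v+1/v)/2$, where
$v=\sqrt{1-x}$ is the asymptotic speed. We integrate once more, over $\phi$.
For $1/\sqrt3<v<1$, the phase difference $\Delta\Phi$ between any two images
and the delay $\Delta t>0$ of the corresponding light rays then obey
\begin{equation}
v<{\Delta\Phi\over E\,\Delta t}<{1\over2}\left(v+{1\over v}\right).
\label{twosided}
\end{equation}
The same inequality compares any nonradial orbit with the radial one,
Eqn.~(\ref{radial}). Neither constant can be improved. The lower one is
approached by images 0 and 1 in the flat limit $r_A=r_B\to\infty$ at fixed
$\phi_0$. In that limit small deflections are given by
$\phi-\pi\simeq2(v+1/v)/j$ \cite{Liu}. Thus $j/b\to(v+1/v)/2$ as
$\phi\downarrow\pi$, where $\int b\,d\phi$ diverges, and images 1 and 2
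approach the upper constant as $\phi_0\to\pi$.

We also need the amplitude $a$ of each image. An isotropic source emits a
flux proportional to $dj/|u'_A|$ into the interval $dj$. This flux crosses
an area proportional to $|\sin\phi\,d\phi|$ at $r_B$, with $|dr/d\lambda|=
Ej|u'_B|$, where $\lambda$ is the affine parameter. Flux conservation gives
$a^2=K/|j\,u'_Au'_B\,\partial_j\phi|$, with $K$ independent of $n$, $m$ and
$E$. Let $Y(\theta)$ solve $\cL Y=0$ with $Y(0)=0$ and $Y'(0)=1$. It is
positive on $(0,\phi]$ by the maximum principle. Varying $j$ at fixed $x$
and $u_A$ gives $\partial_ju=-W\partial_jq+\beta Y$. The first equation of
(\ref{orbit}) fixes $2u'_A\beta=\partial_jh+2\bar u\,\partial_jq$, and
keeping $u_B$ fixed requires $u'_B\partial_j\phi=-\beta Y(\phi)$. Hence
\begin{equation}
a^2={K\over|j\,u'_Au'_B\,\partial_j\phi|}
={Kj^2\over(1-x+2x\bar u)\,Y(\phi)}~,
\label{amp}
\end{equation}
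where the second form applies also when $u'_Au'_B=0$.

To sum over images we need estimates of the mass dependence that hold
equally for distant endpoints, nearly radial rays and many windings. We get
them by continuing in $x$ to a complex disc of fixed radius. From here on
$C$, $c$ and $x_0$ denote positive numerical constants, which may change
from line to line but depend on no parameter of the problem. Let $u_\gamma$
be the light ray and $\cL_\gamma$ its operator. From
$u_\gamma'^2=b^{-2}-u_\gamma^2(1-2u_\gamma)$ and $u_\gamma\le1/3$ we have
\begin{equation}
bu_\gamma\le\sqrt3~,\qquad b|u_\gamma'|\le1~,\qquad \min(\phi,1)<b/3~.
\label{null}
\end{equation}
The last inequality is trivial for $b>3$. For $b\le3$ it holds because
$u_\gamma'^2\ge2/(3b^2)$, while $u_\gamma$ changes by less than $1/4$.
Equation (\ref{ident}) with $q=0$ gives
$\cL_\gamma^{-1}u_\gamma^2\le u_\gamma/3$ and
$\cL_\gamma^{-1}1\le b^2u_\gamma/2$.

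Now put $q=z/b^2$ with complex $z$, and $u=u_\gamma+\delta$. The second
equation of (\ref{orbit}), with the endpoints fixed, becomes
\begin{equation}
\delta=-\cL_\gamma^{-1}\left(z/b^2+3\delta^2\right).
\end{equation}
In the norm $\|\delta\|=\sup|\delta|/u_\gamma$ the right side is at most
$|z|/2+\|\delta\|^2$. For $|z|\le1/6$ it maps the ball $\|\delta\|\le|z|$
into itself with Lipschitz constant at most $1/3$. Iteration yields a
solution holomorphic in $z$, with
\[
|\delta|\le|z|u_\gamma~,\qquad
|\delta''|\le C|z|(b^{-1}+b^{-2})~,\qquad |\delta'|\le C|z|/b~.
\]
The second bound comes from the differential equation. For the third we use
(\ref{null}) together with $|\delta'|\le2\sup|\delta|+\sup|\delta''|$ if
$\phi\ge1$, and $|\delta'|\le\phi\sup|\delta''|$ if $\phi<1$. The first
equation of (\ref{orbit}) now shows that $H(z)\equiv b^2h$ is holomorphic
and that $|H-1|\le C|z|$. Since
\[
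x={z\over H+z}~,\qquad j^2={b^2\over H+z}~,\qquad
\bar u=-{1\over2}{dH\over dz}~,
\]
Cauchy's estimates and the inverse function theorem provide a disc
$|x|<x_0$ on which $z$, $j$ and $\bar u$ are holomorphic, with
$|z|\le C|x|$, $|j|\le Cb$ and $|\bar u|\le C$. For real $x\ge0$ this
solution is the physical orbit, by uniqueness. We have
$s(\phi,x)=s(0,x)+\int_0^\phi j\,d\phi$, and $|s(0,x)|\le Cs(0,0)$ by
(\ref{radial}). Labelling the images by a subscript, we conclude that on the
disc
\begin{equation}
|s_n(x)|\le C\Lambda_n~,\qquad
|s_n(x)-s_{n'}(x)|\le C\,|t_n-t_{n'}|~.
\label{sbound}
\end{equation}

To control $Y$, let $g_\kappa$ be the Green function of
$\cL_\gamma+6\kappa\delta$ for $0\le\kappa\le1$, and $g$ that of
$\cL_\gamma-u_\gamma$. Their Neumann series converge, because
$|6\delta|\le u_\gamma$ and $\cL_\gamma^{-1}u_\gamma^2\le u_\gamma/3$.
Comparing them term by term gives $|g_\kappa|\le g$. The identity
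\[
(\cL_\gamma-u_\gamma)\left({\textstyle{3\over2}}u_\gamma-u_\gamma^2\right)
=2b^{-2}+5u_\gamma^3
\]
implies $\int g(\theta,\theta')\,d\theta'\le b^2u_\gamma(\theta)$. If
$\phi\ge1$, there is an interval of length $1/2$ on one side of $\theta$ on
which $g\ge0$ and $\partial_{\theta'}^2g\le g$. There
$g(\theta,\theta')\ge g(\theta,\theta)
\sinh({1\over2}-|\theta'-\theta|)/\sinh{1\over2}$. It follows that
$u_\gamma g(\theta,\theta)\le Cb^2u_\gamma^2\le C$. If $\phi<1$ the same
bound follows by comparison with the Green function of $-d^2/d\theta^2-1$.
Variation of constants then gives
\[
\left|\ln{Y(\phi)\over Y_\gamma(\phi)}\right|
=\left|\int_0^1\!d\kappa\int_0^\phi 6\,\delta(\theta)\,
g_\kappa(\theta,\theta)\,d\theta\right|\le C|x|\,\phi~.
\]
By (\ref{amp}), $a_n$ is holomorphic on the disc and
$|a_n(x)|\le Ca_n(0)\,e^{Cx_0n}$.

The higher images are exponentially faint. Suppose $\phi>2\pi$. The positive
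function $u_\gamma$ solves $u_\gamma''+(1-3u_\gamma)u_\gamma=0$, so by
Sturm's comparison theorem it must pass through $1/4$. With (\ref{null})
this gives $9<b^2\le32$. The function $V=u_\gamma-u_\gamma^2+b^{-2}$ then
lies in $[1/32,1/3]$ and has $\cL_\gamma V\ge b^{-2}\ge1/32$. Putting
$Z=V^2(Y_\gamma/V)'$, we have
\[
(Y_\gamma/V)'\ge9Z~,\qquad
Z'=Y_\gamma\,\cL_\gamma V\ge{Y_\gamma/V\over1024}~,\qquad Z(0)\ge{1\over32}~.
\]
Hence $Y_\gamma\ge c\sinh(3\theta/32)$, and $a_n(0)^2\le CKe^{-cn}$ for
$n\ge2$. On the other hand $Y_\gamma''\le Y_\gamma$ gives
$a_1(0)^2\ge Kb_1^2/\sinh2\pi$, with $b_1>3$. Let $I=\sum_na_n(0)^2$ be the
total intensity of the images, and let $\hat a_n$ be the supremum of $|a_n|$
on the disc. After decreasing $x_0$ we obtain
\begin{equation}
\hat a_0+\hat a_1\le C\sqrt I~,\qquad
\sum_{n\ge2}\hat a_n\le C\sqrt I/b_1~.
\label{abound}
\end{equation}

We can now compute what a detector counts. Let $w(E)\ge0$ be the normalized
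spectral weight of an energy bin, supported in $[E_0,2E_0]$, and call its
total variation $1/\sigma$. For a rectangular bin $\sigma$ is the half width.
Put $x_k=m_k^2/E^2$ and $\chi_k=U_{\beta k}U^*_{\alpha k}$, where $U$ is the
unitary mixing matrix, so that $\sum_k|\chi_k|\le1$. The rate for
$\nu_\alpha\to\nu_\beta$ is
\begin{equation}
R_{\alpha\beta}=\int dE\,w\,
\Bigl|\sum_{k,n}\chi_k\,\eta_n\,a_n(x_k)\,e^{iEs_n(x_k)}\Bigr|^2~.
\label{rate}
\end{equation}
Here $\eta_n=(-i)^n$ records the $n$ crossings of the axis. The bound below
uses only $|\eta_n|\le1$, so these constants may also describe an
anisotropic source or detector. We compare (\ref{rate}) with
\begin{equation}
R^0_{\alpha\beta}=\int dE\,w\sum_nF_n(E)\,P_{\alpha\beta}(\Lambda_n,E)~,
\qquad F_n={\rm Re}\Bigl(\psi_n\sum_{n'}\psi^*_{n'}\Bigr)~,
\label{rate0}
\end{equation}
where $\psi_n=\eta_na_n(0)e^{iEt_n}$ is the massless amplitude and
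$P_{\alpha\beta}(L,E)=|\sum_k\chi_ke^{-im_k^2L/2E}|^2$ is the flat space
probability. The weights $F_n$ contain neither masses nor mixing angles.

Both rates are real parts of sums over $k,l,n,n'$, with the same
coefficients $\chi_k\chi_l^*\eta_n\eta_{n'}^*$. The corresponding terms are
\begin{equation}
X=\int dE\,w\,a_n(x_k)a_{n'}(x_l)\,e^{i\Psi}~,\qquad
X_0=\int dE\,w\,a_n(0)a_{n'}(0)\,e^{i\Psi_0}~.
\end{equation}
With $E=E_0\xi$, their phases are $\Psi=E[s_n(x_k)-s_{n'}(x_l)]$ and
\begin{equation}
\Psi_0=D_1\xi+{D_2\over\xi}~,\qquad D_1=E_0(t_n-t_{n'})~,\qquad
D_2=-{(m_k^2-m_l^2)\Lambda_n\over2E_0}~.
\end{equation}
Let $D=|D_1|+|D_2|$, let $\mx$ be the largest mass, and take
$\epsilon=\mx^2/E_0^2$ smaller than a suitable numerical constant. The
difference of the phases is
\begin{equation}
\rho\equiv\Psi-\Psi_0
=E\int_{x_l}^{x_k}\!\bigl[s_n'(x)-s_n'(0)\bigr]dx
+E\bigl[(s_n-s_{n'})(x_l)-(s_n-s_{n'})(0)\bigr]~.
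\label{rho}
\end{equation}
For complex $\xi$ within $1/2$ of the interval $[1,2]$ we have
$|x_k|,|x_l|\le4\epsilon$. By (\ref{sbound}) and Cauchy's estimates, the two
parts of (\ref{rho}) are at most $C\epsilon|D_2|$ and $C\epsilon|D_1|$.
Therefore $\rho$ and its first two $\xi$ derivatives are bounded by
$C\epsilon D$ on $[1,2]$.

We use van der Corput's lemma \cite{Stein}: if a real phase has
$|\Psi''|\ge\lambda$ on an interval, then
$|\int e^{i\Psi}|\le8\lambda^{-1/2}$ on that interval. If $|D_2|\ge D/4$,
both $\Psi$ and $\Psi_0$ have second derivative at least $D/32$ in modulus.
If $|D_2|<D/4$, or if $D_1D_2\le0$, their first derivatives are at least
$D/8$ and their second derivatives at most $3D$ in modulus. An integration
by parts then bounds the integral over any subinterval by $C/D$. Integrating
by parts against $w$, we find for either phase and any smooth $Q(\xi)$ that
\begin{equation}
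\left|\int dE\,w\,Q\,e^{i\Psi}\right|
\le{CE_0\over\sigma}\,{\|Q\|_1\over\sqrt{1+D}}~,\qquad
\|Q\|_1=\max_{[1,2]}\,(|Q|+|Q'|)~.
\label{vdc}
\end{equation}
When $D_1D_2\le0$ the square root may be replaced by $1+D$.

There are now two cases. If $\epsilon D\ge1$, we apply (\ref{vdc}) to $X$
and $X_0$ separately and use $D^{-1/2}\le\sqrt\epsilon$. If $\epsilon D<1$,
we apply it to $X-X_0$ with phase $\Psi_0$ and
\[
Q=a_n(x_k)a_{n'}(x_l)e^{i\rho}-a_n(0)a_{n'}(0)~,\qquad
\|Q\|_1\le C\epsilon(1+D)\,\hat a_n\hat a_{n'}~,
\]
and use $\epsilon\sqrt{1+D}\le\sqrt{2\epsilon}$. In both cases $D$ drops out:
\begin{equation}
|X-X_0|\le{CE_0\over\sigma}\,\hat a_n\hat a_{n'}\times
\begin{cases}\sqrt\epsilon&\text{always,}\\
\epsilon&\text{if }D_1D_2\le0~.\end{cases}
\label{term}
\end{equation}
Summing with the help of (\ref{abound}) gives our main result. {\it There are
numerical constants $C$ and $c$ such that, whenever $\mx\le cE_0$,
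\begin{equation}
\bigl|R_{\alpha\beta}-R^0_{\alpha\beta}\bigr|\le C\,{\mx\over\sigma}\,I
\label{main}
\end{equation}
for every lens mass $M$, all $r_A,r_B\ge4GM$, every $\phi_0\in(0,\pi)$ and
every unitary mixing matrix.} Two mass spectra with the same $R^0$ therefore
give rates that differ by at most twice this amount. This applies to a
common shift of the $m_k^2$ and, for two flavors, to a change of sign of
$\Delta m^2$. Being uniform, the bound also survives an average over an
extended incoherent source.

The second line of (\ref{term}) covers every term with $n=n'$ or $k=l$. A
single ray, as in Ref.~\cite{BHM}, thus contributes only
$\mx^2/(E_0\sigma)$. The larger order in (\ref{main}) needs $D_1D_2>0$,
which means that a lighter eigenstate takes a longer path and can arrive
together with a heavier one. (A similar catching up is known for neutrinos
in matter \cite{Kersten}.) We now show that such a term does attain the
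bound.

Take two flavors with mixing angle $\vartheta$, $\alpha\ne\beta$, and masses
$m_1^2=\nu\Delta m^2$, $m_2^2=(1+\nu)\Delta m^2$. Let $w$ be smooth, of fixed
shape in $\xi$, with a single peak at $E_*$, so that $w(E_*)=1/2\sigma$. Fix
$\zeta>1$ and $\mu>0$, put $T=2(\zeta-1/\zeta)+4\ln\zeta$, and let
$r_A=r_B=r\to\infty$ with
\begin{equation}
{\Delta m^2\over E_*^2}={T\over r}~,\qquad
{GM\Delta m^2\over E_*}=\mu~,\qquad
\pi-\phi_0=\sqrt{8\over r}\,\bigl(\zeta^{1/2}-\zeta^{-1/2}\bigr)~.
\label{scaling}
\end{equation}
For $b$ of order $\sqrt r$, the standard point lens formulas
\cite{Fornengo,SEF} are
\[
\phi=\pi+{4\over b}-{2b\over r}+O(r^{-1})~,\qquad
\partial_b\phi\sim-{4\over b^2}-{2\over r}~,\qquad
\Lambda=2r+2-{b^2\over r}+o(1)~.
\]
They give $b_0^2\sim2r\zeta$ and $b_1^2\sim2r/\zeta$. Using
$\partial_\phi t=b$, (\ref{amp}) and (\ref{abound}), we get
\[
\Delta t\equiv t_1-t_0\to T~,\qquad
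\Lambda_1-\Lambda_0\to T-4\ln\zeta~,\qquad
{a_0(0)a_1(0)\over I}\to{\zeta\over1+\zeta^2}~.
\]
The orbit minimizes the length (\ref{jacobi}). For real $x$ this implies
$t_1\sqrt{1-x}\le s_1(x)\le t_1\sqrt{1-xf_{\min}}$, where $f_{\min}\to1$ is
the minimum of $f$ on the light ray. Thus $s_1/2r\to\sqrt{1-x}$. By
(\ref{sbound}) and Vitali's theorem the Taylor coefficients converge too, so
$s_1''(0)\sim-r/2$.

No term $X_0$ depends on $\nu$. By (\ref{abound}) and (\ref{term}), since
$b_1\to\infty$, all the differences $X-X_0$ are $o(\sqrt\epsilon)I$ except
the one with $(n,k;n',l)=(1,1;0,2)$ and its conjugate partner. For that term
$\Psi_0=E\Delta t+\Delta m^2\Lambda_1/2E$. This has a stationary point $E_s$
with $E_s/E_*\to1$, at which $d^2\Psi_0/dE^2=2\Delta t/E_s$. From (\ref{rho}),
\[
\rho={Er\over4}(x_2^2-x_1^2)-{Ex_2\over2}(\Lambda_1-\Lambda_0)+o(1)~,
\]
uniformly in a complex neighborhood of $1\le\xi\le2$. Hence $\rho$ and its
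$\xi$ derivatives stay bounded, and
$\rho(E_s)\to\mu T(1+2\nu)/4-\mu(1+\nu)(T-4\ln\zeta)/2$. The part of this
that depends on the absolute mass is
\begin{equation}
\Phi_g=2\mu\nu\ln\zeta\simeq{2GMm_1^2\over E_*}\ln{b_0\over b_1}~.
\label{phig}
\end{equation}
The method of stationary phase, with
$\chi_1\chi_2^*=-{1\over4}\sin^22\vartheta$, now gives
\begin{equation}
{R_{\alpha\beta}(\nu)-R_{\alpha\beta}(0)\over I}
={\zeta\sin^22\vartheta\over4(1+\zeta^2)}\sqrt{\pi\over\mu T}\;
{\sqrt{\Delta m^2}\over\sigma}\,
\bigl[\cos\Theta-\cos(\Theta+\Phi_g)+o(1)\bigr]~,
\label{sharp}
\end{equation}
where $\Theta=2E_s\Delta t+{\rm const}$ does not depend on $\nu$. Since
$\Theta$ grows continuously and without bound, the bracket tends to
$2\sin(\Phi_g/2)$ along a sequence of values of $r$. Therefore no formula
that depends on the masses only through their squared splittings, whether
(\ref{rate0}) or any other, has a uniform error $o(\mx/\sigma)I$.

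For $\Delta m^2=2.5\times10^{-3}\,{\rm eV}^2$, $E_*=10$~MeV, $\mu=1$ and
$\zeta=2$, the conditions (\ref{scaling}) describe a lens of
$0.5\,M_\odot$ at 6~kpc, halfway to a Galactic supernova. The coefficient of
the bracket in (\ref{sharp}) is then
\begin{equation}
3.7\times10^{-9}\,\sin^22\vartheta\left({{\rm MeV}\over\sigma}\right).
\end{equation}
With the same parameters and $m_1=0$, the radial gravitational phase in
(\ref{radial}) is $6\times10^{-18}\ln(r_B/r_A)$. Lensing therefore produces a
much larger effect than the one in Ref.~\cite{BHM}, although it is still far
below any attainable precision.

The large effect of Ref.~\cite{Swami} comes from assigning to image $n$ only
the phase $m_k^2\Lambda_n/2E$, following Ref.~\cite{Fornengo}. The omitted
phase $Et_n$ cancels on a single ray but not between two, as was pointed out
in Ref.~\cite{Crocker}. Equation (\ref{twosided}) shows that the omission is
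never harmless. In any geometry the mass changes the relative phase of two
images by less than the fraction $1-v\simeq m^2/2E^2$. If that change is as
large as a radian, then $1/\Delta t$, the energy scale of the fringes, is
less than about $m^2/2E$. This is $10^{-10}$~eV for $m=0.05$~eV and
$E=10$~MeV. The factorization proposed in Ref.~\cite{Crocker} is thus
correct in the form (\ref{rate0}), and (\ref{main}) and (\ref{sharp}) give
the exact order of its worst error.

These statements concern the semiclassical rate (\ref{rate}). They do not
include diffraction near the axis, spin, matter effects or nonspherical
lenses. We have not evaluated the constant in (\ref{main}), although the
coefficient in (\ref{sharp}) is explicit. Nor do they restrict mass
measurements by time of flight \cite{Jia}. A small dependence on the absolute
mass is present even in flat space \cite{Alves}. For the rate (\ref{rate}) it
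is bounded by the single ray estimate above.

Lastly, the phase (\ref{phig}) has the form of $GMm^2/E$ times a logarithm,
like the one proposed by Ahluwalia and Burgard \cite{Ahluwalia} and shown in
Ref.~\cite{BHM} to be a rewriting of the redshift. Unlike that phase, it is
built from constants of the motion of two different rays, so no change of
coordinates or of local units can remove it. It enters the rate only with
the coefficient of order $m/\sigma$ in (\ref{sharp}).

\begin{thebibliography}{99}
\bibitem{Swami} H. Swami, K. Lochan and K. M. Patel, Phys. Rev. D {\bf 102},
024043 (2020), arXiv:2002.00977.
\bibitem{recent} For example, B. K. Acharya and U. K. Dey, arXiv:2609.18202,
Sec.~3; S. Mannobova {\it et al.}, arXiv:2610.25053.
\bibitem{BHM} T. Bhattacharya, S. Habib and E. Mottola, arXiv:gr-qc/9605074.
\bibitem{Crocker} R. M. Crocker, C. Giunti and D. J. Mortlock, Phys. Rev. D
{\bf 69}, 063008 (2004), arXiv:hep-ph/0308168.
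\bibitem{Stodolsky} L. Stodolsky, Gen. Rel. Grav. {\bf 11}, 391 (1979).
\bibitem{Gibbons} G. W. Gibbons, Class. Quantum Grav. {\bf 33}, 025004
(2016). The use of negative curvature in lensing goes back to G. W. Gibbons
and M. C. Werner, Class. Quantum Grav. {\bf 25}, 235009 (2008).
\bibitem{Cardall} C. Y. Cardall and G. M. Fuller, Phys. Rev. D {\bf 55},
7960 (1997).
\bibitem{Fornengo} N. Fornengo, C. Giunti, C. W. Kim and J. Song, Phys. Rev.
D {\bf 56}, 1895 (1997).
\bibitem{Liu} See, {\it e.g.}, X. Liu, N. Yang and J. Jia, arXiv:1512.04037.
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University
Press, 1993), Ch.~VIII, Sec.~1.
\bibitem{Kersten} J. Kersten and A. Yu. Smirnov, Eur. Phys. J. C {\bf 76},
339 (2016).
\bibitem{SEF} P. Schneider, J. Ehlers and E. E. Falco, {\it Gravitational
Lenses} (Springer, 1992).
\bibitem{Jia} J. Jia and H. Liu, arXiv:1906.11833.
\bibitem{Alves} G. F. S. Alves, A. de Gouv\^ea, J. Kaler, S. W. Li and
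P. A. N. Machado, arXiv:2608.13736.
\bibitem{Ahluwalia} D. V. Ahluwalia and C. Burgard, Gen. Rel. Grav.
{\bf 28}, 1161 (1996).
\end{thebibliography}
\end{document}
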